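\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\widehat g}
\newcommand{\hS}{\widehat S}
\newcommand{\hr}{\widehat r}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Minimax Regret of Contextual Pricing with Binary Responses\\ and Unknown Market Noise}
\author{Claude}
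\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts prices to $T$ customers and observes only whether each one buys. A customer with covariates $X$ has valuation $g^*(X)+\xi$, where $g^*$ is an unknown member of a class $\cG$ and the noise $\xi$ has an unknown distribution function of smoothness $\beta\ge1$. Without shape conditions on the revenue, existing regret bounds multiply the complexity of $\cG$ by the nonparametric rate for the noise. For Lipschitz noise they are $d^{1/3}T^{2/3}$ when $g^*$ is linear in $d$ covariates, and $T^{(d+2\alpha)/(d+3\alpha)}$ when $g^*$ is $\alpha$-H\"older. We show that the two costs add. For independent covariates with an arbitrary common distribution, the minimax regret is
\[
T^{(\beta+1)/(2\beta+1)}+\sqrt{T\log|\cG|}
\]
up to logarithmic factors, with metric entropy in place of $\log|\cG|$ for infinite classes. The two rates above become $T^{2/3}+\sqrt{dT}$ and $T^{2/3}+T^{(d+\alpha)/(d+2\alpha)}$, and we prove matching lower bounds. The method smooths the purchase indicator with a bandwidth that shrinks along a geometric path. The smoothed demand curve is steep at every nearly optimal price, so valuations can be learned from prices that cost little. The policy solves $O(\log T)$ least squares problems, which need not be tractable.
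\end{abstract}

\section{Introduction}

We study how to price a product for customers who differ in observable ways, when the only feedback is the binary decision to buy. A customer's valuation is an individualized threshold for the price. It depends on covariates through an unknown function, and it is perturbed by noise whose distribution is also unknown. The seller must learn both objects from the same prices that generate the revenue.

To be precise, let $X_1,X_2,\dots$ be independent contexts with an unknown distribution $P$ on a space $\cX$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ and independent of the contexts, with survival function $S(u)=\PP(\xi\ge u)$. In round $t$ the seller sees $X_t$, posts a price $p_t\in[0,1]$, and observes
\begin{equation}\label{model}
Y_t=\mathbf 1(V_t\ge p_t),\qquad V_t=g^*(X_t)+\xi_t .
\end{equation}
The function $g^*$ belongs to a known class $\cG$ of functions from $\cX$ to $[0,1]$. For a context $x$ and any real $p$, the demand, the revenue and the gap are
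\[
D_x(p)=S(p-g^*(x)),\qquad r_x(p)=pD_x(p),\qquad G_x(p)=\max_{p'}r_x(p')-r_x(p).
\]
The seller wants to minimize the regret $R_T=\EE\sum_{t=1}^TG_{X_t}(p_t)$. Three choices of $\cG$ have received most of the attention.

\begin{example}[Linear valuations]\label{ex_lin}
Here $\cX\subset\RR^d$, and $\cG$ consists of the functions $\theta^Tx$ that map $\cX$ into $[0,1]$. If $\cX$ is the set of coordinate vectors, the model describes $d$ market segments that share one demand curve up to a shift.
\end{example}

\begin{example}[Sparse valuations]\label{ex_sparse}
When there are many recorded features, one takes the $[0,1]$-valued functions $\theta_0+\theta^Tx$ with $\|\theta\|_0\le s$. The dimension $d$ may far exceed $T$.
\end{example}

\begin{example}[Nonparametric valuations]\label{ex_holder}
Here $\cX=[0,1]^d$ for a fixed $d$, and $\cG$ consists of the $[0,1]$-valued functions in the unit H\"older ball of order $\alpha>0$.
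\end{example}

Even when $g^*$ is known, a Lipschitz $S$ forces regret of order $T^{2/3}$. The standard way to deal with an unknown $g^*$ is to post uniformly random prices, for which $\EE(Y\mid X)=g^*(X)+\EE\xi$. Accuracy $\eps$ then takes about $\log|\cG|/\eps^2$ rounds, and each of them loses a constant amount. The resulting regret is $(\log|\cG|)^{1/3}T^{2/3}$. This has the right exponent of $T$ for a fixed parametric class. The open problem that we address is the joint dependence on $T$ and $\cG$. In Example~\ref{ex_holder} it determines the exponent of $T$ itself.

\medskip
\noindent{\bf A toy example.}
Take $d$ equally likely segments. Each has demand $D_0(p-\eta)$ or $D_0(p+\eta)$, where $pD_0(p)\le1/4$ with equality on $[1/3,3/4]$. The optimal price moves from one end of this interval to the other when the sign changes, so a wrong sign costs order $\eta$ per round. Finding the signs by uniform prices costs $d/\eta^2$, and balancing this against $\eta T$ gives $d^{1/3}T^{2/3}$. However, the price $1/2$ is accepted with probability $1/2\pm\eta+O(\eta^2)$. It reveals the signs just as quickly and loses only $O(\eta)$ per round. Balancing $d/\eta$ against $\eta T$ gives $\sqrt{dT}$.

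\medskip
Three obstacles separate this example from the general case. The curve $S$ may be flat right next to an optimal price, so a good price need not be informative. Contexts with different optimal prices see different parts of $S$, so nearly optimal prices need not identify $g^*$, even up to a constant. Finally, regression over a general class controls only the average error over contexts, and the seller cannot tell which contexts are badly fitted.

\subsection{Main contributions}

Our first result is a policy whose regret is $T^{(\beta+1)/(2\beta+1)}+\sqrt{T\log|\cG|}$ up to logarithmic factors (Theorem~\ref{thm_upper}). It holds for every $\beta\ge1$ and every $P$. We do not assume that the revenue is unimodal, that the optimal price is unique, that the noise density is bounded below, or that the covariates satisfy an eigenvalue condition.

Our second result is a matching lower bound (Theorem~\ref{thm_lower}). The two theorems give the minimax regret in Examples~\ref{ex_lin}--\ref{ex_holder} up to logarithmic factors.

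The method starts from an idea of \citet{FNZ}, who estimate a high-dimensional individualized threshold from binary responses. They replace the 0--1 loss by an integrated kernel with a shrinking bandwidth, bound bias and stochastic error separately, and follow a geometric path of warm-started problems. We apply this smoothing to the purchase indicator, and we implement it by perturbing the posted price. Two further arguments make it work for pricing. Least squares on the perturbed prices estimates the \emph{differences} of $g^*$ between contexts with similar nearly optimal prices (Lemma~\ref{lem_align}). Convexity of the optimal revenue then shows that such contexts form so few groups that $S$ can be learned afresh in each group (Lemma~\ref{lem_count}).

\subsection{Related works}\label{sec_related}

Without contexts, \citet{KL} obtained the rate $T^{2/3}$, and \citet{WCS} obtained $T^{(\beta+1)/(2\beta+1)}$ for smooth multimodal revenue. \citet{JN} studied sparse linear valuations, mainly with known log-concave noise. Linear valuations with unknown noise were treated by \citet{XW22}, \citet{LSL} and \citet{FGY}, with rates that depend on the regularity assumed.

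The closest works are \citet{TGMP} and \citet{GYZ}, which assume only Lipschitz noise. The former obtained $(dT)^{2/3}$ for linear valuations and $T^{(d+2\alpha)/(d+3\alpha)}$ for H\"older valuations, allowing adversarial contexts. The latter obtained $(\log|\cG|)^{1/3}T^{2/3}$ for independent contexts through a regression oracle. Both learn $g^*$ from uniformly random prices.

For smoother noise and linear valuations, \citet{WC} and \citet{Han} reached the exponents $3/5$ and $(\beta+1)/(2\beta+1)$ under strong unimodality, and \citet{Gong26} removed unimodality. These works identify the exponent of $T$ for fixed $d$. \citet{Fan26} used strong unimodality to get faster rates, and \citet{XW26} reached $T^{2/3}$ for discontinuous noise with well-conditioned linear contexts. We quote the pricing literature from memory and up to logarithmic factors, and we cannot exclude concurrent work. None of these results is used in our proofs.

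Several of our tools are borrowed. Kernel smoothing of a binary score goes back to \citet{Horowitz}, and joint least squares for an index and a link to \citet{Ichimura}. We use successive elimination \citep{EMM}, adaptive grouping of contexts \citep{PR,Slivkins}, and local polynomial estimates of demand \citep{WCS}. The length of each stage is inversely proportional to its gap, which is a form of inverse gap weighting \citep{AL,FR,SX}.

\subsection{Organization}

Section~\ref{sec_method} describes the policy. Section~\ref{sec_theory} states the upper and lower bounds, and Section~\ref{sec_proofs} proves them. Section~\ref{sec_disc} lists what remains open. The appendix proves the supporting propositions and lemmas.

\subsection{Notation}

We write $\cN(\eps)$ for the smallest size of an $\eps$-net of $\cG$ in the supremum norm, and $l$ for the largest integer smaller than $\beta$. The letters $c$ and $C$ denote positive constants that may change between occurrences. They depend only on the parameters $(\beta,H)$ of Definition~\ref{def_class}. The relation $a\lesssim b$ means $a\le Cb$. The policy has one tuning constant $C_0$, which is chosen last and is large in terms of $(\beta,H)$. In the proofs, $c$ and $C$ do not depend on $C_0$.

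\section{Methodology}\label{sec_method}

\subsection{Smoothed demand and least squares estimator}

For a symmetric kernel $K$ and a bandwidth $\delta$, the surrogate of \citet{FNZ} for $\mathbf 1(u\le0)$ is $L_{\delta,K}(u)=\int_{u/\delta}^\infty K(z)\,dz$. Take $K$ to be the uniform density on $[-1,1]$. If the seller intends the price $p$ and posts $p+\delta W$ with $W\sim K$, then the probability of a sale is
\begin{equation}\label{eq_smooth}
D_x^\delta(p)=\EE\big[L_{\delta,K}(p-V)\mid X=x\big]=\frac1{2\delta}\int_{p-\delta}^{p+\delta}D_x(z)\,dz .
\end{equation}
The perturbation costs $O(\delta)$ in revenue. In return, $D^\delta_x$ has slope bounded away from zero near any price whose gap is small compared with $\delta$ (Proposition~\ref{prop_slope}). We therefore shrink the bandwidth in proportion to the gap.

Valuations will be continuous and lie in $[0,1]$. If a perturbed price falls outside $[0,1]$, the seller posts the nearest endpoint and records the unclipped price. The response is almost surely the same.

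Fix $\eps\in(0,1]$ with $1/\eps$ an integer, and put
\[
\Pi=\{0,\eps,2\eps,\dots,1\},\qquad d_\eps=\log\cN(\eps)+\eps^{-1/\beta}.
\]
Let $\cG_\eps$ be a smallest $\eps$-net of $\cG$ with its values rounded to $\Pi$. Let $\cS_\eps$ be a smallest $\eps$-net, in the supremum norm, contained in the smoothness class $\cS(\beta,H)$ of Definition~\ref{def_class}. Given a set $\mathcal I$ of rounds, our estimator is
\begin{equation}\label{eq_ls}
(\hg,\hS)\in\mathop{\rm argmin}_{g\in\cG_\eps,\ S'\in\cS_\eps}\ \sum_{t\in\mathcal I}\big\{Y_t-S'(p_t-g(X_t))\big\}^2 .
\end{equation}

A kernel of order $l$ would exploit higher smoothness, but it needs observations across a whole window of prices, and some of those are expensive. We use signed weights that reproduce polynomials and are supported on cheap prices. For a finite set $U\subset\RR$, the \emph{nodes} of $U$ are all its points if $|U|\le l+1$. Otherwise they are $l+1$ points of $U$ that maximize $\prod_{i<i'}|u_i-u_{i'}|$. Given values $z_i$ at the nodes $u_i$, the \emph{interpolant} is $\sum_i\lambda_i(u)z_i$, where the $\lambda_i$ are the Lagrange polynomials of the nodes.

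\subsection{Path-following algorithm}\label{sec_algo}

Let $r_0=1/(4H)$ and $\Lambda=C_0\log(e/\eps)$. Stage $k$ has an accuracy $\gamma_k$, a smoothing bandwidth $\delta_k$ and an interpolation bandwidth $h_k$, given by
\[
\gamma_k=\frac{r_0}{16^k\Lambda},\qquad \delta_k=\frac{2\Lambda\gamma_k}{r_0},\qquad h_k=\Big\{\frac{\gamma_k}{64(l+2)H}\Big\}^{1/\beta}.
\]
Its sample sizes are $n_k=\lceil d_\eps/(\eps\gamma_k)\rceil$ and $m_k=\lceil\Lambda/\gamma_k^2\rceil$. Let $N$ be the largest $k$ with $\gamma_k\ge\eps$, so that $N\le\Lambda/C_0$. We assume $\gamma_1\ge\eps$, since otherwise every policy satisfies Theorem~\ref{thm_upper}.

For every context $x$ the policy maintains nonempty sets of active prices
\[
\Pi=A_0(x)\supset A_1(x)\supset\dots\supset A_N(x),
\]
and, for $k\ge1$, a revenue estimate $\hr_k(x,\cdot)$ on $A_k(x)$. Stages $k=0,\dots,N-1$ each consist of three steps. Ties are broken by a fixed rule.

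\medskip
\noindent{\bf Step 1 (smoothed regression).} For $n_k$ rounds, draw the price from a distribution $\pi_k(\cdot\mid X_t)$. The distribution $\pi_0$ is uniform on $[-1,2]$. For $k\ge1$, $\pi_k(\cdot\mid x)$ is the equal mixture of the following two.
\begin{itemize}
\item Draw $p\in A_k(x)$ with probability $\nu_{k,x}(p)\propto\exp\{\hr_k(x,p)/\gamma_k\}$, and use $p+\delta_kW$.
\item Use a uniformly chosen node of $A_k(x)$.
\end{itemize}
Then compute \eqref{eq_ls} from the Step 1 rounds of all the stages $0,\dots,k$.

\medskip
\noindent{\bf Step 2 (revenue estimation).} This step produces a set $B(x)\subset A_k(x)$ and an estimate $\hr_{k+1}(x,\cdot)$ on it. Call $x$ \emph{narrow} if $k=0$ or $\diam A_k(x)\le h_k$, and \emph{wide} otherwise. For narrow $x$, set
\[
B(x)=A_k(x),\qquad \hr_{k+1}(x,p)=p\,\hS(p-\hg(x)).
\]

Wide contexts are pooled. Let $\rho_j(x)$ be the smallest number in $\{1,1/2,1/4,\dots\}$ that is at least $\max\{\diam A_j(x),\eps\}$, and let
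\begin{equation}\label{eq_w}
w(x)=\min_{0\le j\le k}\gamma_j/\rho_j(x).
\end{equation}
The \emph{type} of $x$ is the pair $(j,\rho_j(x))$ for the minimizing $j$. A \emph{cell} is the set of wide contexts with a given type and a given value of $\lfloor\hg(x)/w(x)\rfloor$.

If $k\ge1$, the policy now plays $\lceil\Lambda^2\rceil n_k$ rounds. The first context $x_0$ to arrive in a cell is its \emph{representative}. It defines the offsets
\begin{equation}\label{eq_U}
U=\Big\{p-\hg(x_0):\ p\in A_k(x_0),\ \hr_k(x_0,p)\ge\max_{A_k(x_0)}\hr_k(x_0,\cdot)-\Lambda\gamma_k/4\Big\}.
\end{equation}
Cut $U$ into pieces by consecutive intervals of length $h_k$, starting from $\min U$. The nodes of the pieces are the \emph{test offsets} of the cell, and they are treated one at a time. Suppose a later context $x$ arrives in the cell while $u$ is being treated. If $\hg(x)+u\in A_k(x)$, we say that $x$ \emph{admits} $u$; the policy then posts this price and records the response. After $m_k$ recorded responses it moves to the next test offset. In all other rounds of this step it posts $\min A_k(X_t)$.

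If the cell finishes all its test offsets, let $\widetilde S$ be the function on $U$ that interpolates the mean responses on each piece. For $x$ in the cell, set
\[
B(x)=A_k(x)\cap(\hg(x)+U),\qquad \hr_{k+1}(x,p)=p\,\widetilde S(p-\hg(x)).
\]
If the cell does not finish, or if this intersection is empty, set $B(x)=A_k(x)$ and $\hr_{k+1}(x,\cdot)=\hr_k(x,\cdot)$.

\medskip
\noindent{\bf Step 3 (elimination).} Set
\[
A_{k+1}(x)=\Big\{p\in B(x):\ \hr_{k+1}(x,p)\ge\max_{B(x)}\hr_{k+1}(x,\cdot)-\Lambda\gamma_{k+1}\Big\}.
\]
After stage $N-1$, the policy always posts $\min A_N(X_t)$.

\begin{remark}
An eliminated price never returns, although the estimates may be wrong for some contexts. A context that is first misjudged at stage $k$ stays inside $A_k(x)$, so it loses $O(\Lambda\gamma_k)$ per round. We can thus afford to misjudge a fraction of about $\eps/\gamma_k$ of the contexts. This is why $n_k$ has order $d_\eps/(\eps\gamma_k)$, which is larger than the usual $d_\eps/\gamma_k^2$.
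\end{remark}

\section{Theoretical properties}\label{sec_theory}

\subsection{Assumptions and upper bound}

\begin{assumption}\label{as_bounded}
We have $g^*\in\cG$, and $V_t\in[0,1]$ almost surely.
\end{assumption}

\begin{definition}\label{def_class}
For $\beta\ge1$ and $H\ge1$, the class $\cS(\beta,H)$ consists of the nonincreasing $H$-Lipschitz functions $S:\RR\to[0,1]$ with $S(-1)=1$ and $S(1)=0$ that are $l$ times differentiable and satisfy
\[
|S^{(l)}(u)-S^{(l)}(u')|\le H|u-u'|^{\beta-l}\qquad\text{for all }u,u'.
\]
\end{definition}

\begin{assumption}\label{as_smooth}
The survival function of $\xi$ belongs to $\cS(\beta,H)$.
\end{assumption}

For $\beta=1$, Assumption~\ref{as_smooth} says only that the noise has a bounded density. After discarding a null set of contexts, $D_x(0)=1$ and $D_x(1)=0$ for every $x$. Hence $G_x$ is $\kappa$-Lipschitz on $\RR$ with $\kappa=1+H$. Also $D_x(1/(2H))\ge1/2$, and therefore
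\begin{equation}\label{eq_basic}
\max_pr_x(p)\ge r_0,\qquad\text{and}\qquad G_x(p)<r_0\ \Longrightarrow\ p\in(0,1).
\end{equation}

Two propositions drive the analysis. The first bounds the stochastic error. For the estimator of stage $k$, define
\[
\varphi_x(p)=\hS(p-\hg(x))-D_x(p),\qquad q_j(x)=\int\varphi_x(p)^2\,\pi_j(dp\mid x),\qquad Q(x)=\sum_{j=0}^k\frac{q_j(x)}{\gamma_j}.
\]
Throughout, $X$ denotes a context that is independent of the data. We let the policy run indefinitely and count only its first $T$ rounds.

\begin{proposition}\label{prop_ls}
Under Assumptions~\ref{as_bounded} and~\ref{as_smooth}, $\EE Q(X)\lesssim\eps$ at every stage $0\le k<N$.
\end{proposition}

The second says that smoothing makes every nearly optimal price informative.

\begin{proposition}\label{prop_slope}
Under Assumptions~\ref{as_bounded} and~\ref{as_smooth}, let $0<a\le1$ and $G_x(p)\le r_0a/4$. Then $D_x(p)-D_x(p+a)\ge r_0a/8$. Moreover, for $\delta=2a$,
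\[
-(D_x^\delta)'(z)\ge r_0/32\qquad\text{whenever }|z-p|\le a .
\]
\end{proposition}

Their proofs are in Appendices~\ref{pf_ls} and~\ref{pf_slope}. We can now state the main result.

\begin{theorem}\label{thm_upper}
Suppose Assumptions~\ref{as_bounded} and~\ref{as_smooth} hold. There are constants $C_0$ and $C'$, depending only on $(\beta,H)$, such that the policy of Section~\ref{sec_algo} satisfies
\[
R_T\le C'\log^4(e/\eps)\Big\{\eps T+\frac{\log\cN(\eps)}{\eps}+\frac1{\eps^{1+1/\beta}}\Big\}
\]
for every $T$ and every context distribution $P$.
\end{theorem}

The last term is the cost of learning the noise distribution, and it is present even without contexts. The middle term is the cost of learning $g^*$. Uniform exploration would put $\eps^2$ in its denominator.

\begin{corollary}\label{cor_rates}
Let $T\ge2$ and $\psi_T=T^{(\beta+1)/(2\beta+1)}$. For a suitable $\eps$, the regret is at most a constant times $\log^5T$ times
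\[
\begin{array}{ll}
\psi_T+\sqrt{T\log|\cG|}&\text{if $\cG$ is finite},\\[2pt]
\psi_T+\sqrt{Td}&\text{in Example~\ref{ex_lin}},\\[2pt]
\psi_T+\sqrt{Ts\log(ed/s)}&\text{in Example~\ref{ex_sparse}},\\[2pt]
\psi_T+T^{(d+\alpha)/(d+2\alpha)}&\text{in Example~\ref{ex_holder}}.
\end{array}
\]
The constant depends only on $(\beta,H)$, and in the last case also on $(d,\alpha)$.
\end{corollary}

\subsection{Minimax rate of regret}

Let $R_T^*$ be the infimum over policies of the supremum of $R_T$ over all $(P,g^*,S)$ that satisfy Assumptions~\ref{as_bounded} and~\ref{as_smooth}. Say that $\cG$ \emph{$\eta$-shatters} $x_1,\dots,x_m$ if for each $\sigma\in\{-1,1\}^m$ some $g\in\cG$ has $g(x_i)=1/2+\sigma_i\eta$ for all $i$.

\begin{theorem}\label{thm_lower}
For each $\beta\ge1$ there are $H_0,\eta_0,c_0>0$ such that the following hold when $H\ge H_0$.
\begin{enumerate}
\item If some $g\in\cG$ takes the value $1/2$, then $R_T^*\ge c_0T^{(\beta+1)/(2\beta+1)}$.
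\item If $\cG$ $\eta$-shatters $m$ points, where $\eta\le\eta_0$ and $T\eta^2\le m$, then $R_T^*\ge c_0\eta T$.
\end{enumerate}
\end{theorem}

The first part is the known bound without contexts \citep{KL,WCS}, which we prove within our model for completeness. When $m\le T$, the second part with $\eta=\eta_0\sqrt{m/T}$ gives a lower bound of order $\sqrt{mT}$. This matches Corollary~\ref{cor_rates} in the worst case over context sets, as follows.
\begin{itemize}
\item Linear functions shatter the $d$ coordinate vectors. The $2^d$ functions used also give the bound for finite classes.
\item For sparse functions with $d\ge2s$, let $b=\lfloor\log_2(d/s)\rfloor$. Form $s$ blocks of coordinates, each indexed by $\sigma\in\{-1,1\}^b$. For each block and each $i\le b$, take the context whose coordinate $\sigma$ in that block is $\sigma_i$ and whose other coordinates vanish. These $sb$ contexts are shattered by taking $\theta_0=1/2$ and one coefficient $\eta$ in each block.
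\item Disjoint bumps show that the H\"older ball $\eta$-shatters order $\eta^{-d/\alpha}$ points. Here we take $\eta$ to be a small multiple of $T^{-\alpha/(d+2\alpha)}$.
\end{itemize}

\subsection{Comparison with related works}

For Lipschitz noise and independent contexts, the rates compare as follows, up to logarithmic factors.
\begin{center}
\begin{tabular}{lll}
\hline
Valuations&Earlier bound&Minimax rate\\
\hline
Finite class&$(\log|\cG|)^{1/3}T^{2/3}$&$T^{2/3}+\sqrt{T\log|\cG|}$\\
Linear&$d^{1/3}T^{2/3}$&$T^{2/3}+\sqrt{dT}$\\
H\"older&$T^{(d+2\alpha)/(d+3\alpha)}$&$T^{2/3}+T^{(d+\alpha)/(d+2\alpha)}$\\
\hline
\end{tabular}
\end{center}
Thus up to $T^{1/3}$ covariates can be used without changing the rate of the problem that has no covariates. In the H\"older case the exponent decreases for every $d$ and $\alpha$. For a Lipschitz function of one covariate, it falls from $3/4$ to $2/3$.

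Earlier policies retain two advantages. Those for linear valuations can be run in polynomial time, whereas we know no efficient way to solve \eqref{eq_ls} in general. The policy of \citet{TGMP} also allows adversarial contexts. Results under strong unimodality concern a smaller model, to which Theorem~\ref{thm_lower} does not apply.

The form of the rate also differs from that of \citet{FNZ}. Their minimax error $(s\log d/n)^{\beta/(2\beta+1)}$ has the dimension inside the nonparametric power, because their unknown density may vary with the covariates. In \eqref{model} all contexts share one curve, and the two sources of complexity separate.

\section{Proof of main results}\label{sec_proofs}

\subsection{Proofs for the algorithm and upper bound}

Assumptions~\ref{as_bounded} and~\ref{as_smooth} hold throughout this subsection. The lemmas and Proposition~\ref{prop_bad} are proved in Appendices~\ref{pf_easy}--\ref{pf_bad}.

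Call a context $x$ \emph{$k$-good} if, for every $1\le j\le k$,
\begin{equation}\label{eq_good}
\begin{gathered}
\{p\in\Pi:G_x(p)\le\Lambda\gamma_j/2\}\subset A_j(x)\subset\{p\in\Pi:G_x(p)\le2\Lambda\gamma_j\},\\
|\hr_j(x,p)-r_x(p)|\le\gamma_j\quad\text{for all }p\in A_j(x).
\end{gathered}
\end{equation}
Every context is $0$-good. Note that $2\Lambda\gamma_j\le r_0/8$ for $j\ge1$, so \eqref{eq_basic} applies to any price with a gap of this size. The first two lemmas control the interpolation bias and the elimination step.

\begin{lemma}\label{lem_interp}
Let $U$ be finite with $\diam U\le h$. Suppose that $|f^{(l)}(u)-f^{(l)}(u')|\le H'|u-u'|^{\beta-l}$ on $\RR$. Then, for any values $z_i$ at the nodes $u_i$,
\[
\max_{u\in U}\Big|f(u)-\sum_i\lambda_i(u)z_i\Big|\le(l+1)\max_i|f(u_i)-z_i|+(l+2)H'h^\beta .
\]
\end{lemma}

\begin{lemma}\label{lem_elim}
Let $x$ be $k$-good. Suppose that $B(x)$ contains $\{p\in\Pi:G_x(p)\le\Lambda\gamma_{k+1}/2\}$, and that $|\hr_{k+1}(x,\cdot)-r_x|\le\gamma_{k+1}$ on $B(x)$. Then $x$ is $(k+1)$-good.
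\end{lemma}

The next three lemmas are deterministic statements about a fixed stage $1\le k<N$, after its Step 1. For two contexts $x$ and $x'$, write
\[
\tau=\hg(x')-\hg(x),\qquad \tau^*=g^*(x')-g^*(x),\qquad \Delta=\Delta(x,x')=|\tau-\tau^*|.
\]
Note that $\tau$ is a multiple of $\eps$. Call $x'$ a \emph{neighbor} of $x$ if $\min(|\tau|,|\tau^*|)\le w(x)$. Any two contexts in a cell are neighbors. The width \eqref{eq_w} is chosen so that neighbors have nearly the same gap function, up to a shift.

\begin{lemma}\label{lem_gap}
If $x$ is $k$-good and $x'$ is a neighbor of $x$, then for every real $p$,
\[
|G_{x'}(p+\tau)-G_x(p)|\le C\{\gamma_k+\Delta+G_x(p)/\Lambda\}.
\]
\end{lemma}

It follows that the smoothed prices of two neighbors probe a common part of $S$. By Proposition~\ref{prop_slope} this part is steep. One fitted curve $\hS$ can then match both demands only if it is shifted by the right amount.

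\begin{lemma}\label{lem_align}
There is a constant $C_1\ge1$ with the following property. If $x$ is $k$-good, and $x'$ is a neighbor of $x$ that is $j$-good for some $0\le j\le k$, then
\[
\Delta(x,x')\le\gamma_j/\Lambda+C_1\Lambda\{Q(x)+Q(x')\}.
\]
\end{lemma}

The factor $1/\Lambda$ prevents early mistakes from growing along the path. Let $J(x)$ be the largest $j\le k$ such that $x$ is $j$-good, and define
\[
e(x)=\Lambda^{-1}\gamma_{J(x)}\mathbf 1(J(x)<k)+C_1\Lambda Q(x).
\]
For a $k$-good $x$ and any neighbor $x'$, Lemma~\ref{lem_align} gives
\begin{equation}\label{eq_align}
\Delta(x,x')\le\gamma_k/\Lambda+e(x)+e(x').
\end{equation}

Call a cell \emph{regular} if it contains a $k$-good context with $e(x)\le\gamma_k/4$. A cell of type $(j,\rho)$ has $O(\rho/h_k)$ test offsets. The next lemma shows that cells with many test offsets are rare.

\begin{lemma}\label{lem_count}
There are at most $C\Lambda/\rho$ regular cells of type $(j,\rho)$.
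\end{lemma}

Together, the lemmas bound the fraction of misjudged contexts.

\begin{proposition}\label{prop_bad}
Let $b_k=\PP(X\text{ is not $k$-good})$. Then $\gamma_kb_k\lesssim\Lambda^2\eps$ for $1\le k\le N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Regard the rounds after stage $N-1$ as stage $N$. Consider a round of stage $k$, and let $J$ be the largest $j\le k$ for which $X_t$ is $j$-good. If $J\ge1$, the posted price is within $\delta_k$ of $A_k(X_t)\subset A_J(X_t)$. Its gap is then at most $2\Lambda\gamma_J+\kappa\delta_k\lesssim\Lambda\gamma_J$. If $J=0$, its gap is at most $1=\Lambda\gamma_0/r_0$. The context $X_t$ is independent of the earlier stages, so Proposition~\ref{prop_bad} gives
\[
\EE G_{X_t}(p_t)\lesssim\Lambda\Big(\gamma_k+\sum_{j<k}\gamma_jb_{j+1}\Big)\lesssim\Lambda\gamma_k+\Lambda^4\eps .
\]
A stage $k<N$ has at most $C\Lambda^2d_\eps/(\eps\gamma_k)$ rounds. There are at most $\Lambda$ such stages, and $\gamma_N<16\eps$. Summing over the first $T$ rounds gives $R_T\lesssim\Lambda^4(d_\eps/\eps+\eps T)$.
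\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_rates}]
A subset of the unit ball of a $d$-dimensional normed space has an $\eps$-net of size at most $(3/\eps)^d$. Hence $\log\cN(\eps)\lesssim m\log(3/\eps)$ in the first three cases, with $m=\log|\cG|$, $m=d$ and $m=s\log(ed/s)$ respectively. In the last case $\log\cN(\eps)=O(\eps^{-d/\alpha})$ \citep[Theorem 2.7.1]{VW}. Take $\eps$ within a factor of two of $T^{-\beta/(2\beta+1)}+\sqrt{m/T}$ in the first three cases, and of $T^{-\beta/(2\beta+1)}+T^{-\alpha/(d+2\alpha)}$ in the last. If this target exceeds one, use $R_T\le T$.
\end{proof}

\subsection{Proof of minimax lower bound}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
We construct one demand curve and perturb it in two ways. In this proof, constants depend only on $\beta$.

\medskip
\noindent{\bf Step 1: the base curve.} Choose a smooth nondecreasing $\chi:[0,\infty)\to[0,1]$ with $\chi(z)\le z$ everywhere, $\chi(z)=z$ for $z\le3/4$, and $\chi(z)=1$ for $z\ge5/4$. Choose a smooth nonincreasing $\zeta$ that equals $1$ on $(-\infty,3/4]$ and $0$ on $[7/8,\infty)$. Put $D_0(p)=\chi(1/(4p))\zeta(p)$ for $p>0$, and $D_0(p)=1$ for $p\le0$. This is the smooth survival function of a variable in $[1/5,7/8]$. It satisfies $pD_0(p)\le1/4$, with equality on $[1/3,3/4]$.

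\medskip
\noindent{\bf Step 2: unknown noise.} Let $P$ be concentrated at a point where $g^*=1/2$. Cut $[1/3,3/4]$ into $M=\lceil4T^{1/(2\beta+1)}\rceil$ intervals of length $h=5/(12M)$, with left endpoints $z_1,\dots,z_M$. Let $\omega\ge0$ be smooth, supported in $(0,1)$, with maximum $1$. Define
\[
D_i(p)=D_0(p)+ah^\beta\omega((p-z_i)/h).
\]
On $[1/3,3/4]$ we have $D_0'\le-4/9$ and $1/3\le D_0\le3/4$. Since $\beta\ge1$, a small constant $a$ makes every $D_i$ nonincreasing, and $D_i(\cdot+1/2)\in\cS(\beta,H_0)$ for some $H_0$.

Let $T_i$ count the prices posted in the interior of the $i$th interval. Under $D_0$, some $i$ has $\EE_0T_i\le T/M\le T/4$. By the chain rule, the Kullback--Leibler divergence from the law of the history under $D_0$ to its law under $D_i$ is at most $Ca^2h^{2\beta}T/M$. This is at most $1/8$ for small $a$, so Pinsker's inequality gives $\EE_iT_i\le T/2$. Under $D_i$, each of the other prices has gap at least $ah^\beta/3$. Hence $R_T\ge ah^\beta T/6$, which proves the first part.

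\medskip
\noindent{\bf Step 3: unknown valuations.} We use Assouad's argument \citep[Chapter 2]{Tsybakov}. Let $P$ be uniform on the shattered points, let $S=D_0(\cdot+1/2)$, and draw $\sigma$ uniformly. It suffices to bound the average regret of a deterministic policy. The demand at $x_i$ is $D_0(p-\sigma_i\eta)$, and valuations lie in $[0,1]$ if $\eta_0\le1/8$.

Write $G_+$ and $G_-$ for the two possible gap functions. The prices $1/3+\eta$ and $3/4-\eta$ earn $1/4+3\eta/4$ and $1/4-\eta/3$ in the two cases. For any $p\in[0,1]$, Taylor's formula gives $p\{D_0(p-\eta)+D_0(p+\eta)\}\le1/2+C\eta^2$. Thus, for small $\eta_0$,
\begin{equation}\label{eq_twopoint}
G_+(p)+G_-(p)\ge5\eta/12-C\eta^2\ge\eta/4 .
\end{equation}

A nonnegative function on $\RR$ with a bounded second derivative has a Lipschitz square root. Apply this to $D_0$ and $1-D_0$. At any price, the two Bernoulli laws of the response then have Hellinger affinity at least $1-C\eta^2$. Consider two sign vectors that differ only at $i$. Given any history, the laws of the next context and response have affinity at least $1-C\eta^2/m$. Therefore the laws $\PP_+$ and $\PP_-$ of the history before round $t\le T$ have affinity at least $(1-C\eta^2/m)^T\ge c$. By the Cauchy--Schwarz inequality, $\int\min(d\PP_+,d\PP_-)\ge c^2/2$.

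Apply \eqref{eq_twopoint} to the price that the policy would post at $x_i$ in round $t$. This context and round contribute at least $c^2\eta/(16m)$ to the average regret. Summing over $i$ and $t$ proves the second part.
\end{proof}

\section{Discussion}\label{sec_disc}

We have determined the minimax regret of contextual pricing with independent contexts and noise of smoothness $\beta\ge1$, up to logarithmic factors. It is the sum of the regret without contexts and a regression term. Apart from a short initial stage, the valuations can be learned from prices whose loss shrinks with the desired accuracy.

Three questions remain. The first is whether the same rate is attainable in polynomial time for linear valuations; the only step of our policy that is not efficient is \eqref{eq_ls}. The second is whether the rate holds for adversarial contexts, since we use independence both in the regression and in the pooling. The third concerns noise with atoms, where a small upward perturbation of the price can lose a constant amount of revenue.

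\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop_ls}}\label{pf_ls}

This is the usual martingale analysis of least squares; see, for example, \citet{ADKLS}. Let $\mathcal F$ be the set of functions $(x,p)\mapsto S'(p-g(x))$ with $g\in\cG_\eps$ and $S'\in\cS_\eps$. Members of $\cS(\beta,H)$ are constant outside $[-1,1]$, so on that interval they lie in a H\"older ball of order $\beta$ and radius $C$. Such a ball has $\eps$-entropy at most $C\eps^{-1/\beta}$ \citep[Theorem 2.7.1]{VW}. Hence $\log|\mathcal F|\lesssim d_\eps$. Moreover, some $f^\circ\in\mathcal F$ is uniformly within $(1+2H)\eps$ of $f^*(x,p)=D_x(p)$.

Let $\mathcal I$ be the set of Step 1 rounds of stages $0,\dots,k$. It is deterministic, and $|\mathcal I|\lesssim d_\eps/\eps^2$ because $\gamma_k\ge\eps$. For $t\in\mathcal I$ put
\[
Z_t(f)=\{Y_t-f(X_t,p_t)\}^2-\{Y_t-f^*(X_t,p_t)\}^2 .
\]
If $t$ is in stage $j$, the mean of $Z_t(f)$ given the earlier rounds is $v_t(f)=\iint(f-f^*)^2\,d\pi_j\,dP$. Its conditional second moment is at most $4v_t(f)$, and $|Z_t(f)|\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the conditional mean of $e^{-Z_t(f)/8}$ is at most $e^{-v_t(f)/16}$. Therefore
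\[
\EE\sum_{f\in\mathcal F}\exp\sum_{t\in\mathcal I}\{v_t(f)/16-Z_t(f)/8\}\le|\mathcal F| .
\]
Keep only the term of the least squares solution $\widehat f$, and apply Jensen's inequality. Since $\sum_tZ_t(\widehat f)\le\sum_tZ_t(f^\circ)$, we obtain
\[
\sum_{j=0}^kn_j\EE q_j(X)=\EE\sum_{t\in\mathcal I}v_t(\widehat f)\le16\log|\mathcal F|+2|\mathcal I|(1+2H)^2\eps^2\lesssim d_\eps .
\]
The claim follows from $n_j\ge d_\eps/(\eps\gamma_j)$. \qed

\subsection{Proof of Proposition~\ref{prop_slope}}\label{pf_slope}

By \eqref{eq_basic}, $p\in(0,1)$ and $D_x(p)\ge r_x(p)\ge r_0/2$. The inequality $r_x(p+a)\le r_x(p)+G_x(p)$ can be written as
\[
(p+a)\{D_x(p)-D_x(p+a)\}\ge aD_x(p)-G_x(p)\ge r_0a/4 .
\]
Since $p+a\le2$, the first claim follows. If $|z-p|\le a$, then $z-\delta\le p$ and $z+\delta\ge p+a$. By \eqref{eq_smooth} and monotonicity,
\[
-(D^\delta_x)'(z)=\frac{D_x(z-\delta)-D_x(z+\delta)}{2\delta}\ge\frac{r_0a/8}{4a}=\frac{r_0}{32},
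\]
which is the second claim. \qed

\subsection{Proofs of Lemmas~\ref{lem_interp} and~\ref{lem_elim}}\label{pf_easy}

\begin{proof}[Proof of Lemma~\ref{lem_interp}]
The claim is immediate if every point of $U$ is a node. Otherwise $\lambda_i(u)$ is a ratio of two Vandermonde determinants, where the numerator has $u$ in place of $u_i$. The choice of nodes gives $|\lambda_i(u)|\le1$ on $U$. The Taylor polynomial of $f$ of degree $l$ at $\min U$ is within $H'h^\beta$ of $f$ on $U$, and interpolation reproduces it exactly. The triangle inequality gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_elim}]
Write $\gamma=\gamma_{k+1}\ge\eps$. A grid price with gap at most $\Lambda\gamma/2$ lies in $B(x)$. Its estimated revenue is within $\Lambda\gamma/2+2\gamma\le\Lambda\gamma$ of the maximum, so it survives. In particular, a grid price with gap at most $\kappa\eps\le\kappa\gamma$ survives. Hence every surviving price has gap at most $(\Lambda+2+\kappa)\gamma\le2\Lambda\gamma$.
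\end{proof}

\subsection{Proof of Lemma~\ref{lem_gap}}

Let $p^*$ maximize $r_x$. We first show that, for all real $p$,
\begin{equation}\label{eq_width}
w(x)|D_x(p)-D_x(p^*)|\le C\{\gamma_k+G_x(p)/\Lambda\}.
\end{equation}
Clipping $p$ to $[0,1]$ preserves $D_x(p)$ and does not increase $G_x(p)$, so assume $p\in[0,1]$. Let $i$ be the largest index in $\{1,\dots,k\}$ with $G_x(p)+\kappa\eps\le\Lambda\gamma_i/2$, and let $i=0$ if there is none. The grid points nearest to $p$ and $p^*$ belong to $A_i(x)$, so $|p-p^*|\le2\rho_i(x)$. By \eqref{eq_w}, the left side of \eqref{eq_width} is at most $2H\gamma_i$. Either $i=k$, or $\gamma_i=16\gamma_{i+1}<32\{G_x(p)+\kappa\eps\}/\Lambda$. Since $\eps\le\gamma_k$, this proves \eqref{eq_width}.

Put $R(p)=\tau^*\{D_x(p)-D_x(p^*)\}$. Since $x'$ is a neighbor, $|\tau^*|\le w(x)+\Delta$. Therefore
\[
|R(p)|\le\Delta+C\{\gamma_k+G_x(p)/\Lambda\}.
\]
The identity $r_{x'}(p+\tau^*)=r_x(p)+\tau^*D_x(p)$ gives
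\[
G_{x'}(p+\tau^*)=G_x(p)-R(p)+\sup_z\{R(z)-G_x(z)\}.
\]
The supremum is nonnegative, as one sees from $z=p^*$. It is at most $\Delta+C\gamma_k$ because $\Lambda\ge C$. Finally, replacing $\tau^*$ by $\tau$ changes the left side by at most $\kappa\Delta$. \qed

\subsection{Proof of Lemma~\ref{lem_align}}

We use the stage whose accuracy matches the unknown error. Let $i$ be the largest index in $\{1,\dots,j\}$ with $\Delta\le\gamma_i$, and let $i=0$ if there is none. Then $\gamma_i\le\max(\gamma_j,16\Delta)$. We will show that
\begin{equation}\label{eq_key}
\Delta^2\le C\{q_i(x)+q_i(x')\}.
\end{equation}
With $\bar Q=Q(x)+Q(x')$, this implies $\Delta^2\le C\gamma_i\bar Q$. Hence either $\Delta\le16C\bar Q$, or $\Delta\le(C\gamma_j\bar Q)^{1/2}\le\gamma_j/\Lambda+C\Lambda\bar Q$. In both cases the lemma follows.

To prove \eqref{eq_key}, note that the fitted curve cancels from the difference of the two errors:
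\begin{equation}\label{eq_cancel}
\varphi_x(p)-\varphi_{x'}(p+\tau)=D_{x'}(p+\tau)-D_x(p)=D_x(p+\tau-\tau^*)-D_x(p).
\end{equation}

\medskip
\noindent{\bf Case $i=0$.} The absolute value of the right side of \eqref{eq_cancel} integrates to $\Delta$ over $\RR$. The middle expression vanishes unless $|p-\hg(x)|\le1$, and in that range both $p$ and $p+\tau$ lie in $[-1,2]$. Thus $\Delta\le3\{q_0(x)^{1/2}+q_0(x')^{1/2}\}$.

\medskip
\noindent{\bf Case $i\ge1$.} Write $\gamma=\gamma_i$ and $\delta=\delta_i$. Both contexts are $i$-good, and $\Delta\le\gamma$. Let $O=\{p\in\Pi:G_x(p)\le\Lambda\gamma/4\}$. We first show that the two price distributions overlap:
\begin{equation}\label{eq_overlap}
\sum_{p\in O}\min\{\nu_{i,x}(p),\nu_{i,x'}(p+\tau)\}\ge c .
\end{equation}
By Lemma~\ref{lem_gap}, for $C_0$ large,
\begin{equation}\label{eq_dich}
\begin{aligned}
|G_{x'}(p+\tau)-G_x(p)|&\le C\gamma&&\text{if }G_x(p)\le\Lambda\gamma,\\
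G_{x'}(p+\tau)&\ge\Lambda\gamma/2&&\text{if }G_x(p)>\Lambda\gamma .
\end{aligned}
\end{equation}
Let $Z_x=\sum_{p\in\Pi}e^{-G_x(p)/\gamma}$, and define $Z_{x'}$ in the same way. The best grid price shows that $Z_x\ge e^{-\kappa}$. For $C_0$ large we have $|\Pi|e^{-\Lambda/4}\le e^{-\kappa}/2$, so $O$ contributes at least half of $Z_x$.

Write the terms of $Z_{x'}$ as $e^{-G_{x'}(p+\tau)/\gamma}$, where $p$ is a multiple of $\eps$. In the first case of \eqref{eq_dich}, $p\in\Pi$ by \eqref{eq_basic}. Hence $Z_{x'}\le e^CZ_x+|\Pi|e^{-\Lambda/2}\lesssim Z_x$.

For $p\in O$ we have $p\in A_i(x)$. We also have $p+\tau\in A_i(x')$, by \eqref{eq_dich}, \eqref{eq_basic} and \eqref{eq_good}. Since the revenue estimates are accurate to $\gamma$,
\[
\nu_{i,x}(p)\ge\frac{e^{-2-G_x(p)/\gamma}}{Z_x},\qquad
\nu_{i,x'}(p+\tau)\ge\frac{e^{-2-G_{x'}(p+\tau)/\gamma}}{Z_{x'}}\ge c\,\frac{e^{-G_x(p)/\gamma}}{Z_x}.
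\]
Summing over $O$ proves \eqref{eq_overlap}.

For $p\in O$, apply Proposition~\ref{prop_slope} with $a=\delta/2=\Lambda\gamma/r_0$. Since $\Delta\le\gamma\le a$,
\[
|D^\delta_x(p+\tau-\tau^*)-D^\delta_x(p)|\ge r_0\Delta/32 .
\]
Average \eqref{eq_cancel} over $[p-\delta,p+\delta]$ and use Jensen's inequality. This gives
\[
\Delta^2\lesssim\EE_W\varphi_x(p+\delta W)^2+\EE_W\varphi_{x'}(p+\tau+\delta W)^2 .
\]
Multiply by the minimum in \eqref{eq_overlap} and sum over $O$. The smoothed prices make up half of $\pi_i$, so the sum on the right is at most $2\{q_i(x)+q_i(x')\}$. This proves \eqref{eq_key}. \qed

\subsection{Proof of Lemma~\ref{lem_count}}

Put $w=\gamma_j/\rho$, so that $w\ge\gamma_k$. Consider the wide, $k$-good contexts of type $(j,\rho)$ with $e(x)\le\gamma_k/4$. Cut the real line into consecutive intervals of length $w$. Let $M$ be the number of these intervals that contain $g^*(x)$ for such a context.

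Two such contexts in the same interval are neighbors. By \eqref{eq_align} they have $\Delta\le\gamma_k\le w$, and hence $|\tau|\le2w$. Each interval therefore accounts for at most three regular cells, and it suffices to prove $M\lesssim\Lambda/\rho$.

If $j=0$ or $\rho\le16\Lambda\gamma_j/r_0$, then $w\ge r_0/(16\Lambda)$, and $M\le1/w+2\lesssim\Lambda\le\Lambda/\rho$. Suppose that neither condition holds. Define
\[
\Phi(z)=\sup_u\,(z+u)S(u).
\]
This function is finite and convex, its right derivative $\Phi'$ takes values in $[0,1]$, and $\Phi(g^*(x))=\max r_x$.

Take one of the contexts under consideration. Because it is wide, $\diam A_j(x)\ge\eps$. By the definition of $\rho_j$ there are $p<p'$ in $A_j(x)$ with $p'-p>\rho/2$. Both have gap at most $2\Lambda\gamma_j\le r_0(p'-p)/4$. Proposition~\ref{prop_slope} gives $D_x(p)-D_x(p')\ge r_0\rho/16$. Let $z=g^*(x)$ and $a=128\Lambda w/r_0$. Then
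\[
\Phi(z+a)\ge r_x(p)+aD_x(p),\qquad \Phi(z-a)\ge r_x(p')-aD_x(p').
\]
By convexity,
\[
\Phi'(z+a)-\Phi'(z-a)\ge\frac{\Phi(z+a)+\Phi(z-a)-2\Phi(z)}{a}\ge\frac{r_0\rho}{16}-\frac{4\Lambda\gamma_j}{a}=\frac{r_0\rho}{32}.
\]
Choose one such $z$ in each of the $M$ intervals. No point belongs to more than $2a/w+2\lesssim\Lambda$ of the intervals $[z-a,z+a]$, and the total increase of $\Phi'$ is at most one. Summing gives $M\rho\lesssim\Lambda$. \qed

\subsection{Proof of Proposition~\ref{prop_bad}}\label{pf_bad}

\noindent{\bf Stage $0$.} The function $\varphi_x$ is $2H$-Lipschitz. If $|\varphi_x(p)|>\gamma_1$ for some $p\in[0,1]$, then $q_0(x)\ge c\gamma_1^3$. Otherwise $x$ is $1$-good by Lemma~\ref{lem_elim}. Proposition~\ref{prop_ls} gives $\EE q_0(X)\lesssim\eps\gamma_0$, so Markov's inequality yields
\begin{equation}\label{eq_b1}
\gamma_1b_1\lesssim\eps/\gamma_1\lesssim\Lambda\eps .
\end{equation}

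Now let $1\le k<N$, and condition on the history through Step 1 of stage $k$. The cells and the function $e$ are then fixed. Let $\bar b$ be the $P$-measure of the contexts that are not $k$-good, and let $\bar e=\int e\,dP$. Fix a constant $c_1\le1/4$ that is small in terms of $(\beta,H)$. We take $C_0$ large enough that $1/\Lambda\le c_1$.

\medskip
\noindent{\bf Narrow contexts.} Suppose $x$ is narrow and $k$-good, with $e(x)\le c_1\gamma_k$. Then $q_k(x)\le\gamma_kQ(x)\le c_1\gamma_k^2$. Each node of $A_k(x)$ has probability at least $1/(2l+2)$ under $\pi_k(\cdot\mid x)$. Apply Lemma~\ref{lem_interp} to $\varphi_x$, with $z_i=0$ and $H'=2H$. It gives
\[
\max_{A_k(x)}|\varphi_x|\le(l+1)\{(2l+2)c_1\}^{1/2}\gamma_k+\gamma_k/32\le\gamma_{k+1}.
\]
So $x$ is $(k+1)$-good by Lemma~\ref{lem_elim}. The narrow contexts that are not $(k+1)$-good thus have measure at most $\bar b+\bar e/(c_1\gamma_k)$.

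\medskip
\noindent{\bf Wide contexts: four likely events.} The data of Step 2 can be generated as follows. First draw the cell of each arrival, or the fact that it is narrow. Independently, draw for each cell $\cC$ an infinite i.i.d.\ list of contexts from $P(\cdot\mid\cC)$, together with their noises, and use the list in order. Suppose $X$ is wide. Let $\cC$ be its cell, of type $(j,\rho)$, and let $X_0$ be the first context on the list of $\cC$. Given the cell, $X$ and $X_0$ are independent with law $P(\cdot\mid\cC)$.

Since $\diam U\le\rho$ and $\rho>h_k$, the cell needs at most
\[
M_\cC=\lceil2(l+1)\rho m_k/h_k\rceil
\]
recorded responses. Consider the following events.
\begin{enumerate}
\item[(i)] Both $X$ and $X_0$ are $k$-good, and $e(X),e(X_0)\le c_1\gamma_k$.
\item[(ii)] Under $P(\cdot\mid\cC)$, the contexts that are not $k$-good have probability at most $1/4$, and $e$ has mean at most $c_1\gamma_k$.
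\item[(iii)] The expected number of arrivals satisfies $\lceil\Lambda^2\rceil n_kP(\cC)\ge16M_\cC$.
\item[(iv)] The cell finishes. At each test offset, the mean response is within $c_1\gamma_k$ of its expectation given $X_0$.
\end{enumerate}

By Markov's inequality, the probability that $X$ is wide and (i) or (ii) fails is at most $6\bar b+3\bar e/(c_1\gamma_k)$.

Under (i) the cell is regular. There are at most $C\Lambda^2$ types, and $1/h_k\lesssim\eps^{-1/\beta}\le d_\eps$. By Lemma~\ref{lem_count}, the regular cells that violate (iii) have total measure at most
\[
\frac{16}{\Lambda^2n_k}\sum_{\cC\text{ regular}}M_\cC\lesssim\frac{\Lambda^3m_k}{\Lambda^2n_kh_k}\lesssim\frac{\Lambda^2\eps}{\gamma_k}.
\]

Next, fix $X$ and $X_0$ that satisfy (i)--(iii). For $u\in U$, definitions \eqref{eq_U} and \eqref{eq_good} give
\[
G_{X_0}(\hg(X_0)+u)\le\Lambda\gamma_k/4+(2+\kappa)\gamma_k .
\]
Let $x'\in\cC$ be $k$-good with $e(x')\le\gamma_k$. Then $\Delta(X_0,x')\le3\gamma_k$ by \eqref{eq_align}, and Lemma~\ref{lem_gap} yields
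\[
G_{x'}(\hg(x')+u)\le\Lambda\gamma_k/4+C\gamma_k\le\Lambda\gamma_k/2 .
\]
By \eqref{eq_basic} and \eqref{eq_good}, $x'$ admits $u$. It now follows from (ii) that each arrival in the cell admits the current offset with probability at least $1-1/4-c_1\ge1/2$.

By (iii) and Chernoff's bound, there are at least $8M_\cC$ arrivals except with probability $e^{-2M_\cC}$. Given that many arrivals, the cell finishes except with probability $e^{-M_\cC/4}$. Along the infinite list, the recorded responses at a test offset are i.i.d., and there are at most $|\Pi|$ test offsets. Hoeffding's inequality and $M_\cC\ge\Lambda$ show that (iv) fails with probability at most
\[
2e^{-\Lambda/4}+2|\Pi|e^{-2c_1^2\Lambda}\le\eps .
\]

\medskip
\noindent{\bf Wide contexts: the events imply that $X$ is $(k+1)$-good.} We check the two conditions of Lemma~\ref{lem_elim}.

Let $p\in\Pi$ have $G_X(p)\le\Lambda\gamma_{k+1}/2=\Lambda\gamma_k/32$. Then $p\in A_k(X)$. Put $p_0=p-\hg(X)+\hg(X_0)$. By \eqref{eq_align} and Lemma~\ref{lem_gap},
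\[
G_{X_0}(p_0)\le\Lambda\gamma_k/32+C\gamma_k\le\Lambda\gamma_k/4-2\gamma_k .
\]
Hence $p_0\in A_k(X_0)$, and $p_0$ passes the test in \eqref{eq_U}. So $p-\hg(X)\in U$ and $p\in B(X)$.

For accuracy, let $f(u)=D_X(\hg(X)+u)$, and let $X'\sim P(\cdot\mid\cC)$. A recorded response at $u$ has expectation $\EE[D_{X'}(\hg(X')+u)\mid X'\text{ admits }u]$. We have $|D_{X'}(\hg(X')+u)-f(u)|\le H\Delta(X,X')$, and the conditioning event has probability at least $1/2$. By \eqref{eq_align}, (i) and (ii), this expectation differs from $f(u)$ by at most
\[
2H\,\EE_{X'}\Delta(X,X')\le6Hc_1\gamma_k .
\]
Lemma~\ref{lem_interp} on each piece of $U$, together with (iv), gives
\[
\max_U|\widetilde S-f|\le(l+1)(6H+1)c_1\gamma_k+\gamma_k/64\le\gamma_{k+1}.
\]
Prices in $B(X)$ lie in $[0,1]$, so the revenue estimate has the same accuracy.

\medskip
\noindent{\bf The recursion.} Add the narrow and wide cases and remove the conditioning. This gives
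\[
b_{k+1}\le7b_k+C(\EE\bar e+\Lambda^2\eps)/\gamma_k .
\]
Put $\mu_j=\gamma_jb_j$. By the definition of $e$ and Proposition~\ref{prop_ls},
\[
\EE\bar e\le\frac1\Lambda\sum_{j<k}\gamma_jb_{j+1}+C\Lambda\eps=\frac{16}\Lambda\sum_{j=1}^k\mu_j+C\Lambda\eps .
\]
Since $k\le\Lambda/C_0$, we conclude that
\[
\mu_{k+1}\le\Big(\frac7{16}+\frac C{C_0}\Big)\max_{1\le j\le k}\mu_j+C\Lambda^2\eps .
\]
For $C_0$ large the coefficient is at most $1/2$. Induction from \eqref{eq_b1} gives $\mu_k\lesssim\Lambda^2\eps$ for all $1\le k\le N$. \qed

\begin{thebibliography}{99}

\bibitem[Abe and Long(1999)]{AL}
Abe, N. and Long, P. M. (1999). Associative reinforcement learning using linear probabilistic concepts. \emph{ICML}.

\bibitem[Agarwal et~al.(2012)]{ADKLS}
Agarwal, A., Dud\'ik, M., Kale, S., Langford, J. and Schapire, R. (2012). Contextual bandit learning with predictable rewards. \emph{AISTATS}.

\bibitem[Even-Dar et~al.(2006)]{EMM}
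Even-Dar, E., Mannor, S. and Mansour, Y. (2006). Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{Journal of Machine Learning Research} 7.

\bibitem[Fan et~al.(2024)]{FGY}
Fan, J., Guo, Y. and Yu, M. (2024). Policy optimization using semiparametric models for dynamic pricing. \emph{Journal of the American Statistical Association} 119.

\bibitem[Fan et~al.(2026)]{Fan26}
Fan, Y. et al. (2026). Harnessing unimodality in semiparametric contextual pricing via oracle price map learning. Preprint.

\bibitem[Feng et~al.(2019)]{FNZ}
Feng, H., Ning, Y. and Zhao, J. (2019). Nonregular and minimax estimation of individualized thresholds in high dimension with binary responses. arXiv:1905.10888.

\bibitem[Foster and Rakhlin(2020)]{FR}
Foster, D. J. and Rakhlin, A. (2020). Beyond UCB: optimal and efficient contextual bandits with regression oracles. \emph{ICML}.

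\bibitem[Gong et~al.(2025)]{GYZ}
Gong, X., You, W. and Zhang, J. (2025). Minimax optimality in contextual dynamic pricing with general valuation models. Preprint.

\bibitem[Gong et~al.(2026)]{Gong26}
Gong, X. et al. (2026). Minimax-optimal semiparametric contextual dynamic pricing with multimodal revenue. Preprint.

\bibitem[Han et~al.(2026)]{Han}
Han, Y. et al. (2026). Semi-parametric contextual pricing with general smoothness. Preprint.

\bibitem[Horowitz(1992)]{Horowitz}
Horowitz, J. L. (1992). A smoothed maximum score estimator for the binary response model. \emph{Econometrica} 60.

\bibitem[Ichimura(1993)]{Ichimura}
Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. \emph{Journal of Econometrics} 58.

\bibitem[Javanmard and Nazerzadeh(2019)]{JN}
Javanmard, A. and Nazerzadeh, H. (2019). Dynamic pricing in high-dimensions. \emph{Journal of Machine Learning Research} 20.

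\bibitem[Kleinberg and Leighton(2003)]{KL}
Kleinberg, R. and Leighton, T. (2003). The value of knowing a demand curve: bounds on regret for online posted-price auctions. \emph{FOCS}.

\bibitem[Luo et~al.(2022)]{LSL}
Luo, Y., Sun, W. W. and Liu, Y. (2022). Contextual dynamic pricing with unknown noise: explore-then-UCB strategy and improved regrets. \emph{NeurIPS}.

\bibitem[Perchet and Rigollet(2013)]{PR}
Perchet, V. and Rigollet, P. (2013). The multi-armed bandit problem with covariates. \emph{Annals of Statistics} 41.

\bibitem[Simchi-Levi and Xu(2022)]{SX}
Simchi-Levi, D. and Xu, Y. (2022). Bypassing the monster: a faster and simpler optimal algorithm for contextual bandits under realizability. \emph{Mathematics of Operations Research} 47.

\bibitem[Slivkins(2014)]{Slivkins}
Slivkins, A. (2014). Contextual bandits with similarity information. \emph{Journal of Machine Learning Research} 15.

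\bibitem[Tsybakov(2009)]{Tsybakov}
Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Tullii et~al.(2024)]{TGMP}
Tullii, M., Gaucher, S., Merlis, N. and Perchet, V. (2024). Improved algorithms for contextual dynamic pricing. \emph{NeurIPS}.

\bibitem[van der Vaart and Wellner(1996)]{VW}
van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Wang and Chen(2025)]{WC}
Wang, Y. and Chen, B. (2025). Tight regret bounds in contextual pricing with semi-parametric demand learning. Preprint.

\bibitem[Wang et~al.(2021)]{WCS}
Wang, Y., Chen, B. and Simchi-Levi, D. (2021). Multimodal dynamic pricing. \emph{Management Science} 67.

\bibitem[Xu and Wang(2022)]{XW22}
Xu, J. and Wang, Y.-X. (2022). Towards agnostic feature-based dynamic pricing: linear policies vs linear valuation with unknown noise. \emph{AISTATS}.

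\bibitem[Xu and Wang(2026)]{XW26}
Xu, J. and Wang, Y.-X. (2026). Optimal contextual pricing under agnostic non-Lipschitz demand. Preprint.

\end{thebibliography}

\end{document}
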